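\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Weil--Petersson Distances in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that computes the Weil--Petersson distance between two marked closed hyperbolic surfaces, and the geodesic joining them, to $p$ binary digits. The relative marking is specified by a path between the surfaces. The running time is polynomial in the genus, in $p$, in the length of this path, and in the reciprocal of the least systole along it. The main geometric ingredient is a polynomial lower bound for the systole along a Weil--Petersson geodesic, with a constant that does not depend on the genus.
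\end{abstract}
\maketitle

\section{Introduction}

Uniformization turns a closed surface of genus $g\ge2$ into a hyperbolic surface. Once a marking is chosen, it becomes a point of the Teichm\"uller space $\T$, which has dimension $6g-6$. The standard Riemannian metric for comparing such points is the \emph{Weil--Petersson (WP) metric}. It is negatively curved, and any two surfaces are joined by a unique shortest deformation. However, no formula for the distance is known. The problem considered here is whether it can be computed, in a time that grows polynomially with the dimension, with the complexity of the marking, and with the number of digits required.

Most of what is known about WP distances is coarse. Brock \cite{Br} showed that $\T$ is quasi-isometric to the pants graph. Cavendish and Parlier \cite{CP} and Lackenby and Yazdi \cite{LY} obtained distance bounds with explicit dependence on the genus. Bridgeman and Bromberg \cite{BB} gave close numerical bounds for certain special distances between boundary strata. For plane shapes, that is, in the universal Teichm\"uller space, geodesics have been computed numerically \cite{SM,FN}, without complexity guarantees. We know of no earlier polynomial-time algorithm that finds the distance between two points of $\T$ to a prescribed accuracy, even in a fixed genus.

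Our input is a \emph{$\delta$-chain} (Definition \ref{d:chain}). This is a finely sampled path of triangulated hyperbolic surfaces that have no closed geodesic shorter than $\delta$. The path may be very far from shortest; its role is to specify the marking. Any two points of $\T$ are joined by a $\delta$-chain for some $\delta>0$.

\begin{thm}\label{t:main}
There is a deterministic algorithm which, given a $\delta$-chain with $m$ steps from $X$ to $Y$ and an integer $p$, computes the WP distance $d(X,Y)$, and the initial velocity of the geodesic from $Y$ to $X$, with error at most $2^{-p}$. Its running time is $(gmp/\delta)^{O(1)}$, with an absolute exponent.
\end{thm}

For a more familiar form of input, fix the standard pants decomposition of a row of $g$ handles, and a constant $B\ge1$.

\begin{cor}\label{c:word}
Let $X,Y$ have rational Fenchel--Nielsen coordinates, with lengths in $[1/B,B]$ and twists in $[-B,B]$. Let $f$ be a word of length $k$ in the Lickorish twists and their inverses. Then $d(X,f\cdot Y)$ can be computed to $p$ binary digits in time polynomial in $g$, $k$, $p$ and the size of the coordinates.
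\end{cor}

Straightening a path by repeatedly taking midpoints goes back to Birkhoff, and Hayashi \cite{Ha} showed that it gives a polynomial-time algorithm in CAT(0) cubical complexes. We use the same scheme. The difficulty is that the WP metric is incomplete, and its curvature blows up as a curve is pinched. A geodesic between two well-behaved surfaces can pass very close to this degeneration, where only very short steps can be computed. The next theorem says how close. We write $\sys X$ for the smaller of $1$ and the length of the shortest closed geodesic of $X$.

\begin{thm}\label{t:thick}
There is an absolute constant $c>0$ with the following property. Suppose that $X,Y\in\T$ are joined by a piecewise smooth path of WP length at most $L$, where $L\ge1$, along which $\sys\ge\delta$. Then along the WP geodesic from $X$ to $Y$,
\[
\sys\ \ge\ \frac{c}{L^2+L\,\delta^{-3/2}}\,.
\]
\end{thm}

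The principle that a curve becomes very short on a geodesic of bounded length only if there is much twisting about it is due to Wolpert \cite{W03}, and was developed in \cite{BMM,Mo}. Those arguments use compactness, in a fixed genus, and give no rate. Ours uses an approximate Clairaut relation, as in the work of Burns, Masur and Wilkinson \cite{BMW} on the geodesic flow, together with a twist function whose derivative is controlled on all of $\T$.

We have not optimized the exponent in Theorem \ref{t:main}. The time is polynomial in $1/\delta$, not in $\log(1/\delta)$, and in Corollary \ref{c:word} the $n$-th power of a twist counts as $n$ letters.

Section \ref{s:back} recalls the facts we need and defines the input. Section \ref{s:thick} proves Theorem \ref{t:thick}. Section \ref{s:alg} constructs computable charts of polynomial radius and then gives the algorithm. Some technical proofs are in the Appendix.

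\section{Background and notations}\label{s:back}

The letters $c,C$ and the symbol $O(\cdot)$ refer to absolute positive constants. A quantity is \emph{polynomially bounded} if it is at most $(g/\delta)^{C}$, and a \emph{polynomial radius} is one that is at least $(\delta/g)^C$.

\subsection{Weil--Petersson geometry}

Let $Q(X)$ be the space of holomorphic quadratic differentials on $X$; its complex dimension is $3g-3$. If $\rho|dz|^2$ is the hyperbolic metric, tangent vectors to $\T$ are represented by the harmonic Beltrami differentials $\mu=\overline\varphi/\rho$, with $\varphi\in Q(X)$. The WP norm is $\|\mu\|^2=\int_X|\mu|^2dA$. We use three known facts.

\smallskip
\noindent\textbf{(F1)} The metric is K\"ahler, and $(\T,d)$ is a geodesic CAT(0) space whose geodesics are the Riemannian ones. In particular, the distance between two constant-speed geodesics is a convex function of the parameter. The length $\ell_\alpha$ of a closed geodesic $\alpha$ is convex along WP geodesics \cite{W87,W03}.

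\smallskip
\noindent\textbf{(F2)} For harmonic $\mu$ one has $d\ell_\alpha(\mu)=\int_\alpha\Re\mu\,ds$, in a coordinate in which $\alpha$ is horizontal \cite{Wo}. Moreover \cite{BW},
\[
\|\mu\|_\infty\le C(\sys X)^{-1/2}\|\mu\| .
\]
It follows that $\sqrt{\sys}$ is $C$-Lipschitz on $\T$.

\smallskip
\noindent\textbf{(F3)} The WP Hermitian product extends from the diagonal to a pairing $\langle\mu,\nu\rangle_{X,Y}$ of $T_X\T$ with $T_Y\T$, holomorphic in $(X,\mu)$ and antiholomorphic in $(Y,\nu)$. For arbitrary Beltrami representatives,
\[
|\langle\mu,\nu\rangle_{X,Y}|\le Cg\,\|\mu\|_\infty\|\nu\|_\infty .
\]
Up to a constant, this is the pairing of $\mu$ with the derivative of the Bers embedding, and the bound follows from Nehari's theorem and the Schwarz lemma; see \cite{Mc}.

\subsection{Meshes and chains}

A \emph{$\delta$-mesh} of a surface $X$ with $\sys X\ge\delta$ is a geodesic triangulation with edge lengths in $[\delta/1000,\delta/100]$ and angles at least $1/100$. Each vertex $j$ comes with an oriented isometric chart $z_j$ to the Poincar\'e disk that sends $j$ to $0$. There are $O(g/\delta^2)$ simplices. Our estimates remain valid if the constants in this definition are relaxed by a factor $2$, so they apply to slightly perturbed meshes.

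The mesh is recorded by the \emph{labels} $A_{jk}=z_j\circ z_k^{-1}\in PSU(1,1)$ of its oriented edges. A labelling is \emph{flat} if $A_{ij}A_{jk}A_{ki}=I$ on every face. A flat labelling close to that of a mesh defines another hyperbolic structure on the same triangulated surface, and hence a point of $\T$.

\begin{defn}\label{d:chain}
A \emph{$\delta$-chain with $m$ steps} is a sequence of $m+1$ $\delta$-meshes, each obtained from the previous one in one of two ways:
\begin{enumerate}
\item the triangulation is kept, and each label changes by at most $(\delta/g)^{C_0}$;
\item the surface is kept and the mesh is replaced; for each new vertex we are given a nearby old vertex and the transition between their charts.
\end{enumerate}
\end{defn}

Here $C_0$ is the absolute constant of Proposition \ref{p:chart}. By that proposition, a path of length $L\ge1$ with $\sys\ge\delta$ can be sampled by a chain with $L(g/\delta)^{O(1)}$ steps. Time is counted in bit operations. As usual, real input data are supplied to any requested precision $2^{-P}$, at a cost polynomial in $P$.

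\subsection{Computing with analytic maps}\label{ss:regular}

Call a map between spaces of polynomially bounded dimension \emph{regular} near a real point if it extends holomorphically to a complex ball of polynomial radius, is polynomially bounded there, and can be evaluated at real points to precision $2^{-P}$ in time $(gP/\delta)^{O(1)}$.

After shrinking the ball, regularity is preserved by composition, by differentiation, by local inversion when the inverse of the derivative is polynomially bounded, and by passing from a vector field to its short-time flow. These facts are standard. The bounds follow from Cauchy's estimates and the contraction principle. Derivatives are evaluated by difference quotients, inverses by the contraction iteration, and flows by Picard iteration with Chebyshev interpolation in time. In each case polynomially many iterations, nodes and guard digits suffice. We shall nest these operations only a bounded number of times.

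\section{The systole along a geodesic}\label{s:thick}

\subsection{Length and twist}

Fix a simple closed geodesic $\alpha$, and write $\ell=\ell_\alpha$ and $r=\sqrt\ell$. The annular cover of $X$ associated with $\alpha$ is
\[
\mathcal A=\{z=x+iy\,;\ |y|<\pi/2\}/(z\sim z+\ell),\qquad ds=|dz|/\cos y .
\]
A harmonic Beltrami differential lifts to $\mu=\cos^2\!y\;\overline{\varphi(z)}$, where $\varphi=\sum_k\varphi_ke^{2\pi ikz/\ell}$. Let $\mu_0=\overline{\varphi_0}$ be the mean of $\mu$ along $\alpha$. We define real $1$-forms $a,b$ on $\T$ by
\[
a(\mu)+ib(\mu)=\tfrac12\,r\mu_0 .
\]
By (F2), $a(\mu)=dr(\mu)$ and $b(\mu)=dr(-i\mu)$.

The following expansion is due to Wolpert \cite{W08}. We need its constant to be independent of the genus, and check this in the Appendix.

\begin{lem}\label{l:hess}
If $\ell\le1/2$, then
\[
\Hess r\,(\mu,\nu)=\frac3r\,b(\mu)\,b(\nu)+O\big(r^3\|\mu\|\,\|\nu\|\big).
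\]
\end{lem}

Next we define the twist. Choose two elements of the fundamental group whose attracting fixed points $p_+,p_-$ lie on opposite sides of the axis of $\alpha$. In the strip that covers $\mathcal A$ we may assume $\Im p_\pm=\pm\pi/2$. Then
\[
\theta=\Re(p_+-p_-)/\ell
\]
is a smooth real-valued function on all of $\T$.

\begin{lem}\label{l:twist}
For every value of $\ell$ and every harmonic $\mu$,
\[
d\theta(\mu)=\frac{\pi\Im\mu_0}{\ell}+O(\|\mu\|_\infty)=\frac{2\pi\,b(\mu)}{r^3}+O(\|\mu\|_\infty).
\]
\end{lem}

\begin{proof}
In the coordinate $w=z/\ell$, the annulus $\mathcal A$ is a horizontal band in the cylinder $\C/\mathbb Z$. Put $q_\pm=p_\pm/\ell$. Extend $\mu$ to the cylinder by repeated reflection, and let $f_t$ be a normalized quasiconformal self-map of the cylinder with coefficient $t\mu$. By symmetry, $f_t$ maps the band onto a horizontal band, which is the annular cover of the deformed surface. Hence $d\theta(\mu)=\Re(\dot f(q_+)-\dot f(q_-))$.

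The first variation formula for the Beltrami equation gives
\[
\dot f(q_+)-\dot f(q_-)=-\int_{\C/\mathbb Z}\mu(w)\,\big[\cot\pi(w-q_+)-\cot\pi(w-q_-)\big]\,d^2w .
\]
The function $\cot\pi w+i\operatorname{sign}(\Im w)$ is integrable on $\C/\mathbb Z$. The bracket therefore equals $2i$ times the indicator function of the band, up to an error whose $L^1$ norm is at most $C$. Finally, the integral of $\mu$ over the band is
\[
\frac{\mu_0}{\ell}\int_{-\pi/2}^{\pi/2}\cos^2y\,dy=\frac{\pi\mu_0}{2\ell}.
\]
Thus $\dot f(q_+)-\dot f(q_-)=-i\pi\mu_0/\ell+O(\|\mu\|_\infty)$, and we take real parts.
\end{proof}

\subsection{Proof of Theorem \ref{t:thick}}

Let $\gamma$ be the unit-speed geodesic from $X$ to $Y$; its length is at most $L$. Let $r_0^2$ be the minimum of $\sys$ along $\gamma$. We may assume that
\begin{equation}\label{e:small}
r_0^2\le\delta/16\qquad\text{and}\qquad r_0L\le c_1
\end{equation}
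for a small absolute constant $c_1$, since otherwise the conclusion holds. Suppose the minimum is attained by the curve $\alpha$ at time $t_0$. We compare the change of $\theta$ along $\gamma$ with its change along the given path.

By (F1), $r$ is monotone on each side of $t_0$. So
\[
I=\{t\,;\ r\le2r_0\}\ \subset\ I'=\{t\,;\ r^2\le1/2\}
\]
are intervals, and by \eqref{e:small} we have $r=2r_0$ at both ends of $I$. Write $a,b$ for $a(\gamma'),b(\gamma')$, so that $r'=a$. The complex structure is parallel, and $b(-i\gamma')=-a$. On $I'$, Lemma \ref{l:hess} therefore gives
\begin{equation}\label{e:ode}
a'=\frac{3b^2}{r}+O(r^3),\qquad b'=-\frac{3ab}{r}+O(r^3).
\end{equation}
We have $a(t_0)=0$. Put $v=b(t_0)$; we assume $v\ge0$, the other case being symmetric.

We first show that $\gamma$ spends enough time in $I$. The main terms in \eqref{e:ode} form a vector orthogonal to $(a,b)$. Hence
\[
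\sqrt{a^2+b^2}=v+O(r_0^3L)\quad\text{on }I.
\]
Since $r$ changes by $r_0$ in time at most $L$, we have $|a|\ge r_0/L$ somewhere on $I$. Also $r_0^3L\le c_1^2r_0/L$. For small $c_1$ it follows that $v\ge r_0/(2L)$, and then that $|a|\le2v$ throughout $I$. The total variation of $r$ on $I$ is $2r_0$, so
\begin{equation}\label{e:time}
|I|\ge r_0/v .
\end{equation}

Next, \eqref{e:ode} gives the approximate Clairaut relation $(r^3b)'=O(r^6)$. Integrating from $t_0$ and using the monotonicity of $r$, we get $r^3b=r_0^3v+O(r^6L)$ on $I'$. With \eqref{e:time}, this yields
\[
\int_{I'}\frac{b}{r^3}\,dt\ \ge\ \int_I\frac{r_0^3v}{r^6}\,dt-CL^2\ \ge\ \frac1{64r_0^2}-CL^2 .
\]
By (F2) and the definition of $r_0$, we have $\|\gamma'\|_\infty\le C/r_0$ along the whole geodesic. Thus the error term in Lemma \ref{l:twist} contributes $O(L/r_0)$. Outside $I'$ the main term does too, because there $\ell\ge1/2$ and $|\mu_0|\le\|\mu\|_\infty$. We conclude that
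\[
|\theta(Y)-\theta(X)|\ \ge\ c\,r_0^{-2}-CL^2-CL/r_0 .
\]

Along the given path, Lemma \ref{l:twist} and (F2) give $|d\theta(\mu)|\le C\delta^{-3/2}\|\mu\|$. Hence $|\theta(Y)-\theta(X)|\le CL\delta^{-3/2}$. Since $CL/r_0\le\frac c2r_0^{-2}+C'L^2$, we obtain $r_0^{-2}\le C(L^2+L\delta^{-3/2})$. \qed

\section{Discretization and implementation}\label{s:alg}

To use Theorem \ref{t:thick} we need charts of $\T$ whose radius, and whose cost of evaluation, are polynomial in the genus. We build them from the labels of a mesh. In the first three subsections we fix a $\delta$-mesh of a surface $X$, with labelling $A^0$ and with $V$ vertices, $E$ edges and $F$ faces.

\subsection{Quadratic differentials}

We compute $Q(X)$ by matching local power series, in the spirit of Hejhal's method \cite{He,VW}. The point is that the resulting linear problem has a polynomial spectral gap.

\begin{lem}\label{l:basis}
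An orthonormal basis of $Q(X)$ can be computed, with uniform error $2^{-P}$, in time $(gP/\delta)^{O(1)}$. Moreover, every $\varphi\in Q(X)$ satisfies
\begin{equation}\label{e:sample}
\sup_X|\varphi|/\rho\ \le\ 2\max_{\text{vertices}}|\varphi|/\rho .
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be the space of families $\psi=(\psi_j(z_j)\,dz_j^2)_j$, where each $\psi_j$ is a polynomial of degree less than $K$, regarded as a differential on the star $\mathrm{St}_j$ of the vertex $j$. Using hyperbolic norms, put
\[
\|\psi\|^2=\sum_j\|\psi_j\|^2_{L^2(\mathrm{St}_j)},\qquad
M(\psi)=\sum_{\text{faces }f}\ \sum_{j,k\in f}\|\psi_j-\psi_k\|^2_{L^2(f)} .
\]
By (F2) and Cauchy's estimates, a unit vector of $Q(X)$ differs from its Taylor polynomial on each star by at most $C\delta^{-1/2}2^{-K}$.

Conversely, given $\psi\in W$, set $s=\sum_j\chi_j\psi_j$. Here $(\chi_j)$ is a partition of unity subordinate to the stars, with Lipschitz constants $C/\delta$. Then
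\[
\sum_j\|s-\psi_j\|^2_{L^2(\mathrm{St}_j)}\le CM(\psi),\qquad \|\bar\partial s\|^2\le C\delta^{-2}M(\psi).
\]
In curvature $-1$, the Kodaira--H\"ormander estimate for the square of the canonical bundle gives $\operatorname{dist}(s,Q(X))\le C\|\bar\partial s\|$. So $\psi$ is within $C\delta^{-1}M(\psi)^{1/2}$ of the restriction of an element of $Q(X)$.

For $K\ge C\log(g/\delta)$, the min-max principle now shows that $M$ has $3g-3$ eigenvalues below $(g/\delta)^C4^{-K}$, and that all the others exceed $c\delta^2$. The low eigenspace is within $(g/\delta)^C2^{-K}$ of $Q(X)$. The error is also uniformly small, because every point lies at depth $c\delta$ inside some star.

The matrices of the two forms are integrals of explicit analytic functions over triangles, and are found by Gaussian quadrature. The monomial Gram matrix has condition number at most $(C/\delta)^{CK}$. So polynomially many digits suffice to find and orthonormalize the low eigenspace, with $K=P+O(\log(g/\delta))$.

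Finally, Cauchy's estimate in the disk shows that the function $|\varphi|/\rho$ has Lipschitz constant at most $4\sup|\varphi|/\rho$. The vertices are $\frac1{100}$-dense, and \eqref{e:sample} follows.
\end{proof}

A \emph{framed mesh} is a mesh together with a real orthonormal basis $\varphi_1,\dots,\varphi_{6g-6}$ of $Q(X)$, that is, an orthonormal frame of $T_X\T$. By \eqref{e:sample}, the frame is determined stably by its values at the vertices.

\subsection{Deforming the labels}

Let $\g=\mathfrak{su}(1,1)$, viewed as the space of Killing fields of the disk. Changing the vertex charts by $e^{\xi_j}$, where $\xi\in\g^V$, replaces a labelling $A$ by $(\xi\cdot A)_{jk}=e^{\xi_j}A_{jk}e^{-\xi_k}$. This preserves flatness and does not change the point of $\T$. Linearizing this action, and the flatness equations, at $A^0$ gives
\[
\g^V\xrightarrow{\ d_0\ }\g^E\xrightarrow{\ d_1\ }\g^F .
\]
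This is the simplicial cochain complex with coefficients in the local Killing fields.

\begin{lem}\label{l:gap}
The map $d_0$ has a polynomially bounded left inverse, and $d_1$ has a polynomially bounded right inverse.
\end{lem}

\begin{proof}
For a Killing field $s$, let $|s|_x$ be the Hilbert--Schmidt norm of its matrix in a chart centered at $x$. A translation of length $1$ acts on $\g$ with eigenvalues $e,1,e^{-1}$. Averaging over its direction, we find that the mean of $|s|^2_{x'}$ over the unit circle about $x$ is at least $\frac12(1+\cosh2)|s|_x^2$. So $|s|_{x'}\ge\frac32|s|_x$ for some $x'$ on this circle.

Let $\xi\in\g^V$, and choose the vertex $j$ at which $|\xi_j|_j$ is largest. Choose $x'$ as above for $s=\xi_j$, and follow the segment from $j$ to $x'$ by a path of $O(1/\delta)$ edges. At the last vertex $k$, the continuation of $\xi_j$ has norm at least $\frac54|\xi_j|_j$. It differs from $\xi_k$ by at most $C\delta^{-1}\max|d_0\xi|$. Hence $\max|\xi|\le C\delta^{-1}\max|d_0\xi|$.

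With respect to the Killing form, the transpose of $d_1$ takes a Killing field on each face to the jumps across the edges. The same argument, with a path of faces, bounds this transpose from below.
\end{proof}

We denote by $R$ the right inverse of $d_1$ of least norm. Next we allow complex labels.

\begin{lem}\label{l:beltrami}
To each flat labelling $A$ with values in $PSL_2(\C)$ and with $\epsilon=\max|A_{jk}-A^0_{jk}|\le c\delta$, one can assign a Beltrami coefficient $\mu_A$ on $X$, holomorphic in $A$, with $\|\mu_A\|_\infty\le C\epsilon/\delta$. If $A$ has values in $PSU(1,1)$, then $\Phi(A):=[\mu_A]\in\T$ is the surface defined by $A$.
\end{lem}

\begin{proof}
We construct maps $H_j:\mathrm{St}_j\to PSL_2(\C)$ such that $H_j(j)=I$ and
\[
H_j=A_{jk}\,H_k\,(A^0_{jk})^{-1}\quad\text{on every face containing $j$ and $k$.}
\]
These rules determine the values at vertices. On each edge, choose an endpoint $j$ and interpolate $\log H_j$ linearly. On each face, choose a vertex $j$ and extend $\log H_j$ from the boundary by coning to the value $0$ at the incenter. The other $H_k$ are then given by the displayed rule, which is consistent because $A$ and $A^0$ are flat.

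The $H_j$ are holomorphic in $A$, are $C\epsilon$-close to $I$, and are $C\epsilon/\delta$-Lipschitz. So the functions $f_j=H_j\cdot z_j$ satisfy $|\partial f_j-1|+|\bar\partial f_j|\le C\epsilon/\delta$ and $f_j=A_{jk}\circ f_k$. Their common Beltrami coefficient is $\mu_A$. If the labels lie in $PSU(1,1)$, the $f_j$ form a hyperbolic atlas with transitions $A_{jk}$.
\end{proof}

In the other direction, Eichler integrals turn quadratic differentials into variations of the labels. For $\varphi\in Q(X)$, define in the chart $z_j$ the vector field
\begin{equation}\label{e:eichler}
U_j(z)=\frac14\int_0^z\Big[(1-\bar wz)^2\,\overline{\varphi(w)}\,d\bar w-(z-w)^2\varphi(w)\,dw\Big].
\end{equation}
Then $\bar\partial U_j=\frac14(1-|z|^2)^2\overline\varphi=\overline\varphi/\rho$. The integrand is invariant under $PSU(1,1)$ and is a Killing field in $z$. So $U_j-U_k$ is the Killing field obtained by integrating along the edge from $j$ to $k$. To first order in $t$, the charts $z_j+tU_j$ thus have isometric transitions and Beltrami coefficient $t\overline\varphi/\rho$. The variation $u(\varphi)\in\g^E$ of these transitions satisfies
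\begin{equation}\label{e:cocycle}
d_1u(\varphi)=0,\qquad d\Phi(u(\varphi))=[\overline\varphi/\rho].
\end{equation}
For a unit vector $\varphi$, it is polynomially bounded by (F2), and computable by Lemma \ref{l:basis}.

\subsection{Charts}

\begin{prop}\label{p:chart}
A framed $\delta$-mesh of $X$ determines a local diffeomorphism $\kappa$ from a ball $\mathcal B\subset\R^{6g-6}$ of polynomial radius to $\T$, with the following properties.
\begin{enumerate}
\item We have $\kappa(0)=X$, and $d\kappa(0)$ is the given frame. The matrix $G(x)$ of the pulled-back WP metric is regular, and $\|G-I\|\le1/10$ on $\mathcal B$.
\item For an absolute constant $C_0$, every flat real labelling within $(\delta/g)^{C_0}$ of $A^0$ defines a surface $\kappa(x)$ with $x\in\frac12\mathcal B$, and $x$ can be computed.
\item Given $x\in\frac12\mathcal B$, a $G(x)$-orthonormal basis, and $\delta'\le\sys\kappa(x)$, one can compute a framed $\delta'$-mesh representing this point and this frame.
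\end{enumerate}
Precision $2^{-P}$ costs time polynomial in $g$, $P$, $1/\delta$ and $1/\delta'$.
\end{prop}

\begin{proof}
For $\xi\in\g^V$, $x\in\R^{6g-6}$ and $y\in\g^F$, define the labelling
\[
\Theta(\xi,x,y)=\xi\cdot\Big(\exp\Big(\sum_nx_nu(\varphi_n)+Ry\Big)A^0\Big),
\]
using one fixed orientation of each edge. The dimensions agree, because $3V+(6g-6)+3F=3E$. The derivative at the origin is
\[
(\xi,x,y)\longmapsto h=d_0\xi+\sum_nx_nu(\varphi_n)+Ry .
\]
Its inverse is polynomially bounded. Indeed, $y=d_1h$. By \eqref{e:cocycle}, $x$ is the coordinate vector of $d\Phi(h-Ry)$, which is bounded by Lemma \ref{l:beltrami}. Then $\xi$ is bounded by Lemma \ref{l:gap}. Thus $\Theta$ and its local inverse are regular.

The flatness equations for $\Theta(0,x,y)$ have linearization $y=0$. They therefore have a regular solution $y(x)$, with $y(0)=0$ and $y'(0)=0$. Put
\[
A(x)=\Theta(0,x,y(x)),\qquad \kappa(x)=\Phi(A(x)).
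\]
The flat labellings within a polynomial radius of $A^0$ are exactly the $\xi\cdot A(x)$. So (2) follows by evaluating $\Theta^{-1}$.

By Lemma \ref{l:beltrami}, $\kappa$ extends holomorphically to a complex ball of polynomial radius. There its partial derivatives have polynomially bounded Beltrami representatives. By (F3), the function
\[
\big\langle\partial_n\kappa(x),\,\partial_{n'}\kappa(\bar x)\big\rangle_{\kappa(x),\kappa(\bar x)}
\]
is holomorphic in $x$ and polynomially bounded. Its symmetrization in $n,n'$ equals $G_{nn'}(x)$ for real $x$. Since $G(0)=I$, Cauchy's estimates give $\|G-I\|\le1/10$ on a smaller ball of polynomial radius.

To evaluate $G$ at a real point $x$, apply Lemma \ref{l:basis} to the perturbed mesh with labels $A(x)$. Then invert the derivative of the map $\Theta$ belonging to that mesh. This expresses the vectors $\partial_nA(x)$ in an orthonormal frame at $\kappa(x)$, which gives $G(x)$ and proves (1).

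The same computation turns a $G(x)$-orthonormal basis into quadratic differentials on $\kappa(x)$. For (3), construct a $\delta'$-mesh of that surface as in the Appendix, and evaluate these differentials at its vertices.
\end{proof}

We take $\mathcal B$ to have radius at most $1/2$, and to be small enough that $\sys\ge\delta/2$ on $\kappa(\mathcal B)$.

Framed meshes produced during the computation are stored as rational approximations of the labels and of the vertex values of the frame. Such data specify an \emph{exact} framed mesh nearby. Namely, correct the labels by the contraction iteration for the flatness equations, fit elements of $Q$ to the values by least squares, and orthonormalize. By Lemma \ref{l:gap} and \eqref{e:sample}, this moves the data by at most a polynomial multiple of the rounding error. The exact mesh can be evaluated to any precision, so the precision needed inside one step does not increase the length of the stored data.

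\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:chart}(2), each step of type (1) in the chain is realized by a straight segment in a chart. These segments form a path $\sigma$ from $X$ to $Y$, of length at most $m$, along which $\sys\ge\delta/2$. By Theorem \ref{t:thick}, every geodesic from $X$ to a point of $\sigma$ has $\sys\ge4\delta'$, where
\[
\delta'=c\,\delta^{3/2}/m^2 .
\]
Choose $\eta=(\delta'/g)^C$ so small that all charts of $\delta$-meshes and $\delta'$-meshes have radius at least $100\eta$. By (F2) we may also assume that $\sys\ge2\delta'$ on the $100\eta$-neighborhoods of those geodesics. Let $N=\lceil m/\eta\rceil$.

\smallskip\noindent\emph{The data.}
We maintain a broken geodesic $Z_0,Z_1,\dots,Z_N=X$, whose root $Z_0$ lies on $\sigma$. It is stored as a framed mesh of $Z_0$ and vectors $w_1,\dots,w_N\in\R^{6g-6}$. The vector $w_i$ is $\exp_{Z_{i-1}}^{-1}Z_i$, written in the frame obtained from that of $Z_0$ by parallel transport along the broken geodesic. In this way no global marking has to be stored.

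Let $\gamma:[0,1]\to\T$ be the geodesic from $Z_0$ to $X$, and put $e_i=d(Z_i,\gamma(i/N))$. We shall always have $\max e_i\le2\eta$. Consequently $|w_i|\le5\eta$ and $\sys Z_i\ge2\delta'$. Initially $Z_0=X$ and all $w_i$ are zero.

\smallskip\noindent\emph{A sweep.}
For $i=1,\dots,N-1$ in turn, we replace $Z_i$ by the midpoint of $Z_{i-1}$ and $Z_{i+1}$. At this moment we have a framed mesh of $Z_{i-1}$, and the three points lie well inside its chart. By Subsection \ref{ss:regular}, the exponential map, its inverse and parallel transport are regular there. Geodesics of the chart are WP geodesics, and are minimizing by (F1). So we can compute the midpoint and the new $w_i$ and $w_{i+1}$. The transported frame at $Z_{i+1}$ changes by a computable orthogonal matrix, which we use to rewrite $w_{i+2},\dots,w_N$. Finally, Proposition \ref{p:chart}(3) supplies a framed mesh of the new $Z_i$.

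By convexity of the distance, each replacement gives
\[
e_i^{\rm new}\le\tfrac12(e_{i-1}+e_{i+1}),\qquad e_0=e_N=0 .
\]
In particular $\max e_i$ does not increase. Suppose that $e_i\le D\sin(\pi i/N)$ for all $i$ before a sweep. Induction on $i$ shows that afterwards
\begin{equation}\label{e:contract}
e_i\le D\cos(\pi/N)\,\sin(\pi i/N).
\end{equation}
We can always start with $D=N\eta$.

\smallskip\noindent\emph{Moving the root.}
Assume that $\max e_i\le\eta$, and move $Z_0$ along $\sigma$ by a distance at most $\eta$. The new root and $Z_1$ lie in the chart of the current mesh of the chain, where we update the frame and the vectors $w_i$ as above. When the chain passes to its next mesh, we transfer the frame by evaluating its differentials at the new vertices. By (F1), every point $\gamma(i/N)$ has moved by at most $\eta$, so now $\max e_i\le2\eta$. By \eqref{e:contract}, $O(N^2\log N)$ sweeps restore $\max e_i\le\eta$.

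After $O(m/\eta)$ moves the root is $Y$. A further $O(N^2(p+\log N))$ sweeps give $\max e_i\le2^{-p}/(8N)$. Then $\sum_i|w_i|$ is within $2^{-p-1}$ of $d(X,Y)$, and $Nw_1$ is within $2^{-p-1}$ of $\gamma'(0)$.

\smallskip\noindent\emph{Rounding.}
The exact procedure consists of $T=(gmp/\delta)^{O(1)}$ local operations. Each acts on the vectors $w_i$ and on the two frames in use, at the root and at the current node. We regard these frames as points of the orthonormal frame bundle of $\T$. The operations are then intrinsic, so their results do not depend on the choice of meshes. By Proposition \ref{p:chart}(1), they are $\Lambda$-Lipschitz within distance $1/\Lambda$ of the exact data, where $\Lambda=(gm/\delta)^{O(1)}$. If each is performed with error $2^{-P}$, the accumulated error is at most $T\Lambda^T2^{-P}$. It suffices to take $P=p+O(T\log\Lambda)$, and each operation then takes polynomial time.
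\end{proof}

\appendix
\section{}

We prove Lemma \ref{l:hess}, describe the construction of meshes, and deduce Corollary \ref{c:word}.

\begin{proof}[Proof of Lemma \ref{l:hess}]
Wolf's formula \cite{Wo} for the second derivative of $\ell$ along a WP geodesic with harmonic tangent vector $\mu$ is
\[
\ell''=\int_\alpha-2(\Delta-2)^{-1}|\mu|^2\,ds
+\iint_{\alpha\times\alpha}\Im\mu(q)\,\Im\mu(q')\,\frac{\cosh(d_\alpha(q,q')-\ell/2)}{2\sinh(\ell/2)}\,ds\,ds',
\]
where $d_\alpha$ is the distance along $\alpha$. By Green's formula, the first term equals $\int_{\mathcal A}\omega\,|\mu|^2dA$. Here
\[
\omega(y)=\tfrac2\pi\big(1-(\tfrac\pi2-|y|)\tan|y|\big)
\]
is the decaying solution of $(\Delta-2)\omega=-2\delta_\alpha$. It satisfies $0\le\omega\le C\cos^2y$ and $\int\omega\cos^2y\,dy=1/2$. The second term equals $\ell\sum_k|n_k|^2/(1+(2\pi k/\ell)^2)$, where the $n_k$ are the Fourier coefficients of $\Im\mu$ on $\alpha$.

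In both terms the zero mode is orthogonal to the others, and its total contribution is $\ell\big(\frac12|\mu_0|^2+(\Im\mu_0)^2\big)$. We claim that the other modes contribute $O(\ell^2\|\mu\|^2)$.

By the collar lemma, $\mathcal A'=\{|y|\le\pi/2-\ell\}$ embeds in $X$. Hence
\[
\ell\sum_k|\varphi_k|^2J_k\le\|\mu\|^2,\qquad J_k=\int_{|y|\le\pi/2-\ell}\cos^2\!y\;e^{-4\pi ky/\ell}\,dy .
\]
For $k\ne0$ the exponential weight decays at rate at least $4\pi/\ell$ from one end of the interval, where $\cos y=\sin\ell$. Therefore
\[
\int_{|y|\le\pi/2-\ell}\cos^4\!y\;e^{-4\pi ky/\ell}\,dy\le C\ell^2J_k,\qquad J_k\ge c\,\ell^3e^{c/\ell}\ge c\,\ell^{-2}.
\]
These inequalities prove the claim for the part of the first term over $\mathcal A'$, and for the second term.

It remains to bound the integral over $\mathcal A\setminus\mathcal A'$. Let $s_0$ be the half-width of $\mathcal A'$, so that $s_0\ge1$ and $e^{-s_0}\le\ell$. Folding the integral onto $X$, we see that it is enough to prove $\sum e^{-2s}\le C\ell^2$. The sum runs over the lifts of $\alpha$ whose distance $s$ from a given point $q$ of the hyperbolic plane exceeds $s_0$. The $s_0$-neighborhoods of these lifts are disjoint, and each contains a unit disk that lies within distance $s-s_0+2$ of $q$. Thus
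\[
\sum e^{-2s}\le C\ell^2\int_{\mathbb H^2}e^{-2d(q,\cdot)}\,dA\le C\ell^2,
\]
which proves the claim. Since $\ell'=\ell\Re\mu_0$, we obtain
\[
r''=\frac{\ell''}{2r}-\frac{(\ell')^2}{4r^3}=\frac34\,r\,(\Im\mu_0)^2+O(r^3\|\mu\|^2)=\frac3r\,b(\mu)^2+O(r^3\|\mu\|^2).
\]
Polarization completes the proof.
\end{proof}

\noindent\textbf{Construction of a mesh.}
Suppose that a surface with $\sys\ge\delta$ is given by a mesh, or by a gluing of hexagons with sides bounded above and below. Then we can develop its small disks into the hyperbolic plane. Put $h=\delta/500$, and take an $h/10$-dense set of test points, of polynomial size.

While some test point is farther than $3h/2$ from all the vertices chosen so far, insert a vertex within $h/4$ of it. This comparison may be made with tolerance $h/10$. Choose the new vertex at distance at least $ch$ from every circle through three earlier vertices within $10h$ of it. This is possible because there are only $O(1)$ such circles.

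The resulting set is $h$-separated and $2h$-dense. Its Delaunay triangles have circumradius at most $2h$, edges in $[h,4h]$ and angles greater than $1/10$. They therefore form a $\delta$-mesh. Because of the margin $ch$, they can be found by local empty-circle tests of finite precision.

\begin{proof}[Proof of Corollary \ref{c:word}]
Let $X_0$ have all Fenchel--Nielsen lengths equal to $1$ and all twists equal to $0$. Each Lickorish curve lies in a union of boundedly many pairs of pants, in one of finitely many patterns. It therefore belongs to a pants decomposition in which $X_0$ has bounded, computable coordinates, with lengths bounded below. Varying the corresponding twist coordinate joins $X_0$ to its image under the Dehn twist.

Concatenating translates of $k$ such paths joins $X_0$ to $f\cdot X_0$. We join $X$ to $X_0$, and $f\cdot X_0$ to $f\cdot Y$, by changing one coordinate at a time. By the collar lemma, $\sys\ge\delta(B)>0$ along all of these $k+O(g)$ pieces.

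Along each piece the surfaces are glued from right-angled hexagons, and all the gluing data are elementary functions of the parameter. Construct a mesh, and attach each vertex chart rigidly to a corner of the hexagon containing the vertex. The labels become computable functions of the parameter, with derivatives bounded in terms of $B$. Advance the parameter by a sufficiently small multiple of $(\delta/g)^{C_0}$, construct a new mesh, and repeat. This produces, in polynomial time, a chain from $X$ to $f\cdot Y$ to which Theorem \ref{t:main} applies.
\end{proof}

\end{document}
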